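\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Almost symmetric semigroups with six and eight generators]{Almost symmetric numerical semigroups\\ with six and with eight generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the type and the number of defining relations of an almost symmetric numerical semigroup with at most $6$ generators are bounded by absolute constants. In particular, Bresinsky's problem on symmetric semigroups has a positive answer in embedding dimension $6$. In every embedding dimension $e\ge 8$ we construct almost symmetric semigroups of arbitrarily large type, which answers a question of Moscariello in the negative. Embedding dimension $7$ remains open.
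\end{abstract}

\maketitle

\section*{Introduction}

Let $H=\langle n_1,\dots,n_e\rangle$ be a numerical semigroup of embedding dimension $e$, and write its semigroup ring over a field $K$ as $K[H]=K[x_1,\dots,x_e]/I_H$. The first Betti number of $K[H]$ is the minimal number $\mu(I_H)$ of generators of $I_H$, and the last one is the type $t(H)$. As soon as $e\ge4$, neither is bounded in terms of $e$.

\medskip
Symmetry changes the picture. Bresinsky \cite{B} proved that $\mu(I_H)\le5$ if $H$ is symmetric and $e=4$, and Bresinsky's problem asks for such a bound for every $e$. For the larger class of almost symmetric semigroups of Barucci and Fr\"oberg \cite{BF}, Moscariello \cite{Mo1} proved that $t(H)\le3$ if $e=4$, and asked whether the type is always bounded in terms of $e$. Herzog and Watanabe \cite{HW} and Eto \cite{E} gave new proofs of his theorem and showed that $\mu(I_H)\le 7$ in this case. For $e=5$, Moscariello \cite{Mo2} obtained $t(H)\le473$. Recently Goel, as reported in \cite{Ch}, proved that $\mu(I_H)\le75\,t(H)^2+5$ whenever $e=5$, and constructed symmetric semigroups with unbounded $\mu(I_H)$ for each $e\ge8$. To our knowledge, Bresinsky's problem has remained open for $e=6,7$, and Moscariello's question for all $e\ge6$. We refer to \cite{MS} for a survey.

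The purpose of this paper is to settle both problems for $e=6$, and Moscariello's question for all $e\ge8$.

\medskip
In the first part we show that \emph{$t(H)$ and $\mu(I_H)$ are bounded by absolute constants if $H$ is almost symmetric and $e\le6$} (Theorems \ref{type} and \ref{relations}). If one of these numbers is large, there is a long arithmetic progression of pseudo-Frobenius numbers or of degrees of relations. We show that the generators then fall into three pairs, each of which represents the difference of the progression. This pattern already appears in Moscariello's example of type $14$ in \cite{Mo2}. An Euler characteristic count shows that such a progression cannot be long. The proofs are by contradiction and give no explicit constants.

\medskip
In the last section we show that \emph{for every $e\ge8$ and every odd $t\ge5$ there is an almost symmetric semigroup of embedding dimension $e$ and type $t$} (Theorem \ref{unbounded}). Thus the type is bounded for $e\le6$ and unbounded for $e\ge8$. We have not been able to decide the case $e=7$.

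\medskip
Several ideas come from earlier work. Lemma \ref{omit} extends the basic property of Moscariello's RF-matrices \cite[Proposition 4]{Mo1}. The complexes in Section \ref{sec:prism} are modelled on the squarefree divisor complexes of \cite{BH}. The examples are built from a shifted family of Herzog and Watanabe by a variant of numerical duplication \cite{DS}. We know Goel's results only from the account in \cite{Ch}, and so cannot compare the two constructions.

\section{Basic concepts}

\noindent{\em Almost symmetric semigroups.}
We write $F$ for the Frobenius number of $H$, and $a\le_Hb$ if $b-a\in H$. The set $\PF(H)$ of pseudo-Frobenius numbers consists of the $\le_H$-maximal elements of $\ZZ\setminus H$, and $t=t(H)$ is its cardinality. By Nari \cite{N}, $H$ is almost symmetric if and only if $F-f\in\PF(H)$ for all $f\in\PF(H)\setminus\{F\}$. In this case
\begin{equation}\label{dual}
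z\notin H\ \text{ and }\ z\notin\PF(H)\quad\Longrightarrow\quad F-z\in H.
\end{equation}
Indeed, $z=f-h$ with $f\in\PF(H)$ and $0\ne h\in H$, and then $F-z=(F-f)+h\in H$. Of course $z$ and $F-z$ never both belong to $H$.

\medskip
\noindent{\em Relations.}
For $0\ne g\in H$ let $\Gamma_g$ be the graph whose vertices are the $i$ with $g-n_i\in H$, and whose edges are the $\{i,j\}$ with $g-n_i-n_j\in H$. If $\Gamma_g$ has $c$ components, then $I_H$ has exactly $c-1$ minimal generators of degree $g$, see \cite{BH}. This holds whether or not $n_1,\dots,n_e$ generate $H$ minimally, and adding a redundant generator raises $\mu(I_H)$ by one. Hence for $e\le6$ we may work with exactly six generators, not necessarily minimal.

We put $N=n_1+\dots+n_6$. For $v\in\ZZ^6$ we set $\deg v=\sum v_kn_k$. We write $v=v^+-v^-$ for the decomposition into positive and negative part, and $|v|=v^++v^-$. A \emph{factorization} of $h$ is a vector $a\ge0$ of degree $h$.

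\medskip
\noindent{\em Sequences.}
In Sections \ref{sec:prog}--\ref{sec:rel}, except in Proposition \ref{count}, the letter $H$ stands for a sequence $(H_\nu)$ of almost symmetric semigroups with six generators. Integers, vectors and finite sets of integers also depend on $\nu$, unless they are called \emph{constant}.

We fix a non-principal ultrafilter on the set of all $\nu$. An equation, inequality or membership in $H$ is said to hold if the set of $\nu$ for which it is true belongs to the ultrafilter. Thus each such statement either holds or fails, and a sequence with finitely many values may be treated as a constant. If a statement holds for every sequence chosen from given sets, then it holds for all their elements simultaneously, since otherwise we could choose a sequence of counterexamples.

We write $a=O(b)$ if $|a|\le C|b|$ for some constant $C$, and $a\ll b$ if $C|a|<|b|$ for every constant $C$. Exactly one of $a\ll b$ and $b=O(a)$ holds.

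\section{On arithmetic progressions of factorizations}\label{sec:prog}

Let $d>0$. A \emph{$d$-vector} is a vector in $\ZZ^6$ of degree $d$. A vector is \emph{admissible} if its degree is $cd$ for a constant $c\in\ZZ$.

\begin{Definition}
Let $v_1,\dots,v_s$ be a constant number of admissible vectors, at least one of degree $\pm d$. The \emph{face} $\Phi=[v_1,\dots,v_s]$ is the set of $h\in H$ such that
\[
h\le_H C\deg(|v_1|+\dots+|v_s|)\quad\text{for some constant }C.
\]
We put $S(\Phi)=\{k: n_k\in\Phi\}$, and say that $\Phi$ \emph{omits} $k$ if $k\notin S(\Phi)$. For a vector $w$ we put
\[
\out(w,\Phi)=\{k: |w_k|n_k\notin\Phi\},
\]
and write $w\in\Phi$ if this set is empty. We abbreviate $[v_1,\dots,v_s,w]$ to $[\Phi,w]$.
\end{Definition}

For $h,h'\in H$ we have $h+h'\in\Phi$ if and only if $h,h'\in\Phi$. So $w\in\Phi$ implies $[\Phi,w]=\Phi$, and it implies $w_k=0$ for each $k$ omitted by $\Phi$. We use part (i) of the next lemma constantly, often without reference.

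\begin{Lemma}\label{sign}
Let $\Phi$ be a face, and let $u,u'$ be admissible.
\begin{enumerate}
\item[(i)] The set $\out(u,\Phi)$ is empty or contains $k,l$ with $u_k>0>u_l$. In particular, it never has exactly one element.
\item[(ii)] If $k\in\out(u,\Phi)\setminus\out(u',\Phi)$, then $u'_k\ll u_k$. Hence $\out(u,[\Phi,u'])$ and $\out(u',[\Phi,u])$ are disjoint.
\item[(iii)] If $\out(u,\Phi)=\out(u',\Phi)=\{k,l\}$ and $u_k=O(u'_k)$, then $u_l=O(u'_l)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) There is a vector $v\in\Phi$ with $\deg v=\deg u$, so that $\deg u^++\deg v^-=\deg u^-+\deg v^+$. Hence $\deg u^+\in\Phi$ if and only if $\deg u^-\in\Phi$.

(ii) If $u_k=O(u'_k)$ and $|u'_k|n_k\in\Phi$, then $|u_k|n_k\in\Phi$.

(iii) Suppose that $u'_l\ll u_l$. For suitable signs and a large constant $C$, the vector $w=\pm u\pm Cu'$ has $w_k\ge|u'_k|$ and $w_l\ge|u_l|/2$. Then $\out(w,\Phi)=\{k,l\}$, contrary to (i).
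\end{proof}

\begin{Lemma}\label{prog}
Let $s$ be a constant, and let $c_r\in\ZZ$ and $\epsilon_r=\pm1$ for $r=1,\dots,s$. Let $G_0\subset\ZZ$ be finite with $|G_0|\gg1$, and for $g\in G_0$ let $a_r(g)$ be a factorization of $c_r+\epsilon_rg$. Then there are $\lambda\gg1$, $d>0$, $d$-vectors $v_1,\dots,v_s$ and a finite set $G\subset\ZZ$ with $|G_0|=O(|G|)$ such that
\[
c_r+\epsilon_r(g+jd)-\lambda\deg|v_r|\in H\qquad\text{for all } r,\ g\in G \text{ and } 0\le j\le\lambda .
\]
The entries of $v_r$ are divisible by $\lambda$, and $\supp v_r\subset\bigcup_{g\in G_0}\supp a_r(g)$.
\end{Lemma}

\begin{proof}
Choose $G_1\subset G_0$ with $|G_1|\ge2^{-6s}|G_0|$ on which each $a_r$ takes a single value modulo $2$. Choose $\lambda\gg1$ with $(8\lambda^2)^{6s}<|G_1|$. There are $g_1<g_2$ in $G_1$ with $a_r(g_1)\equiv a_r(g_2)$ modulo $8\lambda^2$ for all $r$. Put
\[
d=\frac{g_2-g_1}{8\lambda},\qquad v_r=\epsilon_r\frac{a_r(g_2)-a_r(g_1)}{8\lambda},\qquad m_r=\frac{a_r(g_1)+a_r(g_2)}2 .
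\]
Then $m_r\ge4\lambda|v_r|$, and $m_r\equiv a_r(h)$ modulo $2$ for all $h\in G_1$. So $(m_r+a_r(h))/2$ is an integer vector which is at least $2\lambda|v_r|$. Its degree is $c_r+\epsilon_rg$, where $g=(g_1+g_2+2h)/4$. Let $G$ be the set of these $g$. Adding $\epsilon_rjv_r-\lambda|v_r|$ gives the required factorization.
\end{proof}

\begin{Lemma}\label{omit}
Let $u,v$ be $d$-vectors, let $\lambda\gg1$, and put $h=\lambda\deg(|u|+|v|)$. If $h\le_HF+n_i+n_k$, where $i=k$ is allowed, then $[u,v]$ omits $i$ or $k$. If $h\le_HF+n_k$, then $[u,v]$ omits $k$. In both cases $\deg|u|,\deg|v|\ll F+2N$.
\end{Lemma}

\begin{proof}
Every element of $[u,v]$ is $\le_Hh$, and $F\notin H$.
\end{proof}

We call an integer $g$ \emph{rich} in a $d$-vector $v$ if $g+N-C\deg|v|\in H$ for every constant $C$.

Consider a family of $d$-vectors of constant size. For each face which is minimal among the faces $[v]$ of its members, select one member which generates it. Then replace each member $v$ by a selected member lying in $[v]$. We call this \emph{reducing} the family. Since faces only shrink, statements about omitted indices and richness remain true, and so does the bound in Lemma \ref{omit}. In a reduced family, $u\in[v]$ implies $u=v$. A member $X$ with $|S([X])|=2$ is called a \emph{pair}.

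\begin{Lemma}\label{pair}
Let $X\ne u$ be members of a reduced family, where $X$ is a pair with $S([X])=P$. Then $X$ has one positive and one negative entry, and $u_k\ll X_k$ for $k\in P$. Moreover $\out(u,[X])=\supp u\setminus P$, and $u$ takes both signs on this set. In particular, distinct pairs have disjoint supports.
\end{Lemma}

\begin{proof}
The set $\out(X,[u])\subset P$ is not empty, so it equals $P$. Also $\out(u,[X])$ is not empty. Now apply Lemma \ref{sign}(i) and (ii).
\end{proof}

\section{Prisms and an Euler characteristic}\label{sec:prism}

\subsection{The count}
In this subsection $H$ is a single almost symmetric semigroup. Let $d>0$, and let $a_1,a_2,a_3\in H$ be such that $b_i=a_i+d\in H$ for $i=1,2,3$. Put
\[
H_{-1}=H\cap(H-d),\quad H_0=H,\quad H_1=H\cup(H+d),\quad H_2=H_1\cup(H+2d).
\]
Then $H_k+a_i\subset H_{k-1}$. So for each $z\in\ZZ$ we get a simplicial complex, possibly void,
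\[
\Delta_z=\Big\{I\subset\{1,2,3\}: z-\sum_{i\in I}a_i\in H_{|I|-1}\Big\}.
\]

\begin{Proposition}\label{count}
Let $B\subset H$ be a finite set with $H=B+\langle a_1,a_2,a_3,b_1,b_2,b_3\rangle$. Then $\Delta_z$ has two or more components for at most $39|B|+12t$ integers $z$.
\end{Proposition}

\begin{proof}
Below, an expression $c+h$ always means that $c\in B$ and that $h$ is a sum of terms $a_i$ and $b_i$.

\medskip
(1) Let $\chi(z)=\sum_{I\in\Delta_z}(-1)^{|I|}$. If all $H_k$ were replaced by $H$, then $\sum_z\chi(z)$ would be the value at $x=1$ of the polynomial $\prod_i(1-x^{a_i})\sum_{h\in H}x^h$, which is $0$. Put $\tau=|H\setminus H_{-1}|$. Then $|H_1\setminus H|=\tau$ and $|H_2\setminus H|\le2\tau$. Hence
\[
\sum_z\chi(z)\ge-\tau+3\tau-2\tau=0 .
\]
If $\Delta_z$ has two or more components, then $\chi(z)\le-1$. The only complexes with $\chi>0$ are $\{\emptyset\}$ and the boundary of the triangle, and they have $\chi=1$. So it suffices to count the $z$ which give these two complexes.

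\medskip
(2) Let $J=\{y\notin H: y+d\in H,\ y-d\in H\}$. If $y\in J\setminus\PF(H)$, then $F-y=c+h$ by \eqref{dual}. As $F-y\pm d\notin H$, the sum $h$ is empty. Thus $|J|\le|B|+t$.

\medskip
(3) Let $E$ be the set of $z$ with $\Delta_z=\{\emptyset\}$. This means that $z,z+d\in H$ and $z-a_i\notin H$ for all $i$. For $z\in E$ write $z=c+h$ and $z+d=c'+h'$. Then $h$ contains no $a_i$, and $h'$ contains no $b_i$.

If $h$ contains $b_i$ and $h'$ contains $a_i$ for the same $i$, then $z-a_i\in J$. Otherwise one of $h,h'$ involves at most one index, so $z=c+mb_i$ or $z+d=c'+ma_i$. Given $c$ (or $c'$) and $i$, at most one $m$ is possible. Indeed, for $z\in E$ and $l\ge1$ both $z+lb_i-a_i$ and $z+la_i-a_i$ lie in $H$. Therefore $|E|\le3|J|+6|B|\le9|B|+3t$.

\medskip
(4) Suppose that $\Delta_z$ is the boundary of the triangle, and put $y=z-a_1-a_2-a_3$ and $w=F-y$. Then $y,y-d,y-2d\notin H$. After discarding at most $3t$ values of $z$ we have $w,w+d,w+2d\in H$. Since $y+a_l\in H_1$,
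\[
w-a_l\notin H\quad\text{or}\quad w+d-a_l\notin H\qquad\text{for each } l.
\]
After discarding at most $2|E|$ further values, we have $w,w+d\notin E$. Then there are $i,j$ with
\[
w-a_i\in H,\quad w+d-a_i\notin H,\qquad w+d-a_j\in H,\quad w-a_j\notin H.
\]
Clearly $i\ne j$. Let $k$ be the third index.

Suppose that $w-a_k\notin H$, and write $w-a_i=c+h$. The sum $h$ contains no $a_l$, as $w+d-a_i\notin H$. It contains neither $b_j$ nor $b_k$, as $a_i+b_l=a_l+b_i$. So $w=c+a_i+mb_i$. Given $c,i,j$, at most one $m$ is possible, because $w+lb_i-a_j\in H$ for $l\ge1$.

Suppose instead that $w+d-a_k\notin H$, and write $w+d-a_j=c+h$. Now $h$ contains no $b_l$, and neither $a_i$ nor $a_k$. So $w+d=c+ma_j$. Again at most one $m$ is possible, because $w+la_j+d-a_i\in H$ for $l\ge1$.

Altogether $\chi(z)>0$ for at most $|E|+(3t+2|E|+12|B|)\le39|B|+12t$ values of $z$.
\end{proof}

\subsection{Prisms}
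We return to sequences.

\begin{Definition}
A \emph{frame} consists of three $d$-vectors which, after renumbering the generators, have the form
\[
X=(-q_1,q_2,0,0,0,0),\quad Y=(0,0,-q_3,q_4,0,0),\quad Z=(0,0,0,0,-q_5,q_6)
\]
with all $q_k>0$. We require that $S([X])$, $S([Y])$, $S([Z])$ are the sets $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and that $\omega=\sum q_kn_k\ll F$. One of these three sets is \emph{protected} if the face of the other two vectors omits both its elements. A \emph{prism} is a frame in which all three sets are protected.
\end{Definition}

Since $N\le\omega$, the condition $\omega\ll F$ follows from $\omega\ll F+2N$. So three distinct pairs of a reduced family form a frame if they satisfy the bound of Lemma \ref{omit}.

If $Q$ is protected and $\delta$ is admissible, Lemma \ref{sign}(i) gives
\begin{equation}\label{prot}
\delta^-_k=O(q_k)\text{ for }k\notin Q\ \text{ and }\ \delta_k\ge0\text{ for }k\in Q\quad\Longrightarrow\quad\delta_k=0\text{ for }k\in Q.
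\end{equation}

\begin{Proposition}\label{small}
Let $X,Y,Z$ be a frame in which $\{1,2\}$ and $\{3,4\}$ are protected. Let $u$ be a $d$-vector with $u_k\ll q_k$ for all $k$. Then neither of the following holds:
\begin{enumerate}
\item[(a)] $\{5,6\}$ is protected;
\item[(b)] $[X,u]$ omits $5$ or $6$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume (a) or (b). In case (b) we may suppose that $5$ is omitted, since the signs in $Z$ play no role. We allow $u$, more generally, to have degree $D=nd$ with a constant $n\ge1$. We shall eliminate its entries two at a time.

\medskip
(1) \emph{If $p=O(\omega)$ and $p\pm D\in H$, then $p+n_1\in H$.} Otherwise $F-p\in H$ by \eqref{dual}. As $F-p\pm D\notin H$, a factorization $a$ of $F-p$ has $a_k<nq_k$ for all $k$. This gives $F=O(\omega)$, a contradiction.

\medskip
(2) Put $W=\{3,4,5,6\}$ in case (a), and $W=\{3,4\}$ in case (b). Let $\mathcal K$ be the set of vectors $\gamma$ of degree $D$ such that
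\[
|\gamma_1|\le2nq_1,\qquad|\gamma_2|\le2nq_2,\qquad\|\gamma\|:=\sum_{k\in W}\frac{|\gamma_k|}{|u_k|}\le8,
\]
and, in case (b), $\gamma_5=0$. Here $0/0=0$, and $c/0=\infty$ for $c>0$.

In case (b) we have $q_6n_6\notin[X,u]$, since otherwise $\out(Z,[X,u])=\{5\}$. So every vector $w\in[X,u]$ has $w_5=0$ and $|w_6|<q_6$. This applies to each $\gamma\in\mathcal K$, because $\out(\gamma,[X,u])\subset\{6\}$. Thus in both cases $\gamma_k=O(q_k)$ for all $k$.

\medskip
(3) \emph{Some $\gamma\in\mathcal K$ has $|\gamma_1|\le1$.} Suppose not. The vectors $2u-nX$ and $nX$ belong to $\mathcal K$, and their first entries have opposite signs. Choose $\gamma,\gamma'\in\mathcal K$ with $\gamma_1\ge2$ as small as possible and $\gamma'_1\le-2$ as large as possible.

Put $\sigma=\gamma+\gamma'$ and $p=\deg\sigma^-+D=\deg\sigma^+-D$. By (1), there is a vector $\mu$ of degree $p$ with $\mu_1\ge-1$ and $\mu_k\ge0$ for $k\neq1$. The vectors
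\[
\delta=\mu-\sigma^-,\qquad\delta'=\sigma^+-\mu
\]
have degree $D$ and sum $\sigma$. In case (b) they lie in $[X,u]$, because $p+n_1\in H$ and $2(p+n_1)=\deg|\sigma|+2n_1\in[X,u]$.

Let $\{k,l\}$ be protected with $\mu_k,\mu_l\ge0$. Then $\mu_k\le|\sigma_k|$. Otherwise, take $\rho\in\{\sigma^+,\sigma^-\}$ with $\rho_l=0$; the vector $\mu-\rho$ violates \eqref{prot}. It follows that $\delta_k$ and $\delta'_k$ lie between $0$ and $\sigma_k$.

This applies to all $k\in W$, so $\|\delta\|+\|\delta'\|=\|\sigma\|\le16$. It also applies to $k=1$ if $\mu_1\ge0$. If $\mu_1=-1$, then $\{\delta_1,\delta'_1\}$ is $\{-1,\sigma_1+1\}$ for $\sigma_1\ge0$, and is $\{1,\sigma_1-1\}$ for $\sigma_1\le0$. In every case $\delta_1$ and $\delta'_1$ lie strictly between $\gamma'_1$ and $\gamma_1$.

Applying \eqref{prot} with $Q=\{1,2\}$ to $\pm\delta-2nX$, we get $|\delta_2|\le2nq_2$. The same holds for $\delta'$. Hence one of $\delta,\delta'$ belongs to $\mathcal K$, contrary to the choice of $\gamma$ and $\gamma'$.

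\medskip
(4) Apply (3) to $u$ and to $2u$. We get vectors $\gamma$ and $\tilde\gamma$ of degrees $D$ and $2D$ with first entries in $\{0,\pm1\}$. One of $\gamma$, $\tilde\gamma$, $\tilde\gamma\pm\gamma$ has first entry $0$. Call it $u'$. Its degree is $D$, $2D$ or $3D$, and $u'_2=0$ by \eqref{prot}. Moreover $u'_k=O(u_k)$ for $k\in W$, and $u'_5=0$ in case (b).

In case (a) we repeat the construction with $\{3,4\}$ and then with $\{5,6\}$ in place of $\{1,2\}$. Entries which have become zero stay zero. We arrive at a zero vector of positive degree, which is absurd.

In case (b) we have $\out(u',[Y])\subset\{6\}$. So $u'\in[Y]$, $u'_6=0$, and $[Y,u']$ omits $5$. We repeat the construction with $X$ and $Y$ interchanged. The resulting vector is supported on $\{6\}$, so it lies in $[Y]$ and is zero. This is the same contradiction.
\end{proof}

For a prism we put $\omega_1=\deg|X|$, $\omega_2=\deg|Y|$, $\omega_3=\deg|Z|$, and
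\[
B=\{\deg\gamma: 0\le\gamma_k<q_k\text{ for all }k\}.
\]

\begin{Corollary}\label{tube}
For a prism and $\lambda\gg1$ we have $|B+\{0,d,\dots,\lambda d\}|\gg|B|$.
\end{Corollary}

\begin{proof}
For every constant $C$ we have $C\omega\le F$, and $C(\omega-\omega_i)-n_k\notin H$ for $k\in\{2i-1,2i\}$. These conditions persist when $C$ decreases. So after decreasing $\lambda$, keeping $\lambda\gg1$, they hold with $C=\lambda^2$. Then $jX,jY,jZ$ is a prism with respect to $jd$ whenever $1\le j\le\lambda$.

Let $j\le\lambda$ be maximal with $jd\in B-B$. There is a $jd$-vector $u$ with $|u_k|<q_k$ for all $k$. If $j\gg1$, this contradicts Proposition \ref{small}(a) for $jX,jY,jZ$. So $j$ is a constant. The sets $B+i(j+1)d$ with $0\le i\le\lambda/(j+1)$ are pairwise disjoint, and the assertion follows.
\end{proof}

\begin{Theorem}\label{obstruction}
Let $X,Y,Z$ be a prism, $G\ne\emptyset$ a finite set of integers, and $\lambda\gg1$. Suppose that for all $g\in G+\{0,d,\dots,\lambda d\}$ the integer $g$ is rich in $X$ and in $Y$, and $F-g$ is rich in $X$ and in $Z$. Then $t\gg1$ and $|G+B|=O(t)$.
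\end{Theorem}

\begin{proof}
We apply Proposition \ref{count} with $4d$ in place of $d$, and with $a_i=4q_{2i-1}n_{2i-1}=2\omega_i-2d$. Then $b_i=4q_{2i}n_{2i}$. As the finite set we take $\{\deg\gamma:0\le\gamma_k<4q_k\}$, which has at most $4^6|B|$ elements.

Let $b\in B$. If $h$ is rich in $X$ and $c$ is a constant, then
\[
h+(\pm b-\omega_1+\omega_2+\omega_3+cd)\in H.
\]
Indeed, the term in brackets is the degree of a vector whose $k$th entry is $O(q_k)$ for $k=1,2$ and is positive for $k\ge3$. The analogous statements hold for $Y$ and $Z$.

Now let $g$ be as in the statement, and put $z=g+b+\omega$. The richness of $g$ gives $z-a_1\in H$ and $z-a_2\in H$. The richness of $F-g$ gives
\[
F-(z-a_2-a_3)+cd\in H\quad\text{and}\quad F-(z-a_1-a_2)+cd\in H
\]
for $c=0,4$. So $1$ and $2$ are vertices of $\Delta_z$, and $2$ is isolated. Hence
\[
|G+B+\{0,d,\dots,\lambda d\}|=O(|B|+t).
\]
By Corollary \ref{tube} the left side is $\gg|B|$. Therefore $|B|\ll t$, and both assertions follow.
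\end{proof}

\section{RF-matrices and a proof that the type is bounded for $e\le6$}

\begin{Theorem}\label{type}
There is a constant $C_1$ such that $t(H)\le C_1$ for every almost symmetric numerical semigroup $H$ of embedding dimension at most $6$.
\end{Theorem}

\begin{proof}
Otherwise there is a sequence with $t\gg1$. For $f\in G_0=\PF(H)\setminus\{F\}$, the twelve integers $f+n_i$ and $F-f+n_k$ lie in $H$. Choosing factorizations of them amounts to choosing RF-matrices of $f$ and $F-f$. Lemma \ref{prog} gives $\lambda$, $d$, $G$ and corresponding $d$-vectors $v_1,\dots,v_6$ and $v'_1,\dots,v'_6$. We reduce this family. By Lemma \ref{omit},
\begin{equation}\label{RF}
[v_i,v'_k]\ \text{ omits } i \text{ or } k\qquad\text{for all }i,k.
\end{equation}
In particular $[v_i]$ and $[v'_i]$ omit $i$, so the family has at least two distinct members.

\medskip
(1) \emph{Some pair occurs twice among the $v_i$, or twice among the $v'_k$.} By \eqref{RF}, we cannot have both $k\in S([v_i])$ and $i\in S([v'_k])$. Hence
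\[
\sum_i|S([v_i])|+\sum_k|S([v'_k])|\le30 .
\]
Each term is at least $2$, so at least six of the twelve vectors are pairs. There are at most three distinct pairs. If the claim fails, there are exactly three, their supports cover all indices, and each of the other six vectors $u$ has $|S([u])|=3$. By Lemma \ref{pair}, such a $u$ takes both signs outside the support of each pair. So $u$ has exactly one non-zero entry in each of the three supports, and these three entries have pairwise opposite signs. This is impossible.

\medskip
(2) By symmetry, assume that $v_i=X$ for both elements $i$ of a set $Q$ of size two, where $X$ is a pair with support $P$. Then $P\cap Q=\emptyset$. Let $R$ be the set of the two remaining indices.

For $k\in P$, the face $[X,v'_k]$ omits both elements of $Q$ by \eqref{RF}. Since $v'_k\ne X$, we get $\out(v'_k,[X])=R$. By Lemma \ref{sign}(iii) we may write $P=\{k,l\}$ so that $v'_k=O(v'_l)$ at both indices of $R$. Then $\out(v'_k,[v'_l])\subset\{l\}$, and so $v'_k=v'_l$. Call this vector $Z$. Its face omits $P\cup Q$, so $Z$ is a pair with support $R$.

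Thus $v'_k=Z$ for both $k\in P$, and $[X,Z]$ omits $Q$. This is the situation we started from, with the two lists interchanged and $(Q,P,R)$ replaced by $(P,R,Q)$. Iterating, we find a pair $Y$ with support $Q$ such that $[Z,Y]$ omits $P$ and $[Y,X]$ omits $R$. We also find that each of $X,Y,Z$ occurs in both lists.

\medskip
(3) So $X,Y,Z$ is a prism, and the hypotheses of Theorem \ref{obstruction} hold. Hence $|G+B|=O(t)$.

Each $g\in G$ has $g+n_i\in H$ and $F-g+n_i\in H$ for all $i$. If $g$ were a non-zero element of $H$, we would get $F\in H$. So $G\setminus\{0\}\subset\PF(H)$. Consequently the integers $g+in_1$ with $g\in G\setminus\{0\}$ and $0\le i<q_1$ are distinct. As $q_1\ge\lambda$ and $t=O(|G|)$, we get $|G+B|\ge\lambda(|G|-1)\gg t$, a contradiction.
\end{proof}

\begin{Example}
Moscariello's semigroup $\langle455,497,574,589,631,708\rangle$ is almost symmetric of type $14$, see \cite{Mo2}. So $C_1\ge14$. Its generators split into three sets of two, each with difference $134$, and seven of its pseudo-Frobenius numbers form a progression with this difference.
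\end{Example}

\section{On the number of generators of $I_H$}\label{sec:rel}

\begin{Theorem}\label{relations}
There is a constant $C_2$ such that $\mu(I_H)\le C_2$ for every almost symmetric numerical semigroup $H$ of embedding dimension at most $6$. In particular this holds for symmetric $H$.
\end{Theorem}

Throughout this section we assume, to the contrary, that we have a sequence with $\mu(I_H)\gg1$. By Theorem \ref{type}, $t$ is a constant. The number of $g$ for which $\Gamma_g$ is disconnected is $\gg1$. So there are a decomposition $\{1,\dots,6\}=V_0\sqcup V_1\sqcup V_2$ and a set $G_0$ with $|G_0|\gg1$ such that, for all $g\in G_0$, the set $V_1$ is a component of $\Gamma_g$ and $V_2\ne\emptyset$ is the set of the other vertices.

Each $g\in G_0$ has a factorization supported in $V_1$ and one supported in $V_2$. After discarding a constant number of elements of $G_0$, \eqref{dual} gives
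\[
F-g+n_i+n_j\in H\quad(i\in V_1,\ j\in V_2),\qquad F-g+n_k\in H\quad(k\in V_0).
\]
Lemma \ref{prog} yields $\lambda$, $d$, $G$ and $d$-vectors $v$, $v'$, $u^{ij}$, $u^k$ belonging to these four kinds of factorizations. By Lemma \ref{omit},
\begin{equation}\label{joins}
\begin{split}
&\text{each of $[v,u^{ij}]$ and $[v',u^{ij}]$ omits $i$ or $j$,}\\
&\text{each of $[v,u^k]$ and $[v',u^k]$ omits $k$.}
\end{split}
\end{equation}
Since $\supp v\subset V_1$ and $\supp v'\subset V_2$, it follows that $S([v])\subset V_1$ and $S([v'])\subset V_2$.

Now reduce the family, and put $A=[v]$, $A'=[v']$, $S=S(A)$ and $S'=S(A')$. The sets $S,S'$ are disjoint, and each has at least two elements. By \eqref{joins},
\begin{equation}\label{grid}
[A,u^{ij}]\text{ omits }j\quad\text{and}\quad[A',u^{ij}]\text{ omits }i\qquad(i\in S,\ j\in S').
\end{equation}
In particular these $u^{ij}$ vanish at $i$ and $j$, and they differ from $v$ and $v'$. We may assume that $|S|\le|S'|$.

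\begin{Lemma}\label{S2}
We have $|S|=2$.
\end{Lemma}

\begin{proof}
Otherwise $S=\{1,2,3\}$ and $S'=\{4,5,6\}$, say. In this proof we freely replace vectors by their negatives, which changes no face. Both $v$ and $v'$ take both signs, so we may assume that $v_1>0\ge v_2,v_3$ and $v'_4>0\ge v'_5,v'_6$. We use only the $u^{ij}$ with $i\in\{2,3\}$ and $j\in\{5,6\}$, and we write $\{i,i'\}=\{2,3\}$ and $\{j,j'\}=\{5,6\}$.

Let $x=u^{ij}$. By \eqref{grid}, $\out(v,[A',x])$ is not empty, so it contains $1$. Hence $x_1\ll v_1$, and likewise $x_4\ll v'_4$. Call $x$ \emph{high at $i'$} if $i'\in\out(x,A)$, and \emph{high at $j'$} if $j'\in\out(x,A')$. Then $v_{i'}\ll x_{i'}$, respectively $v'_{j'}\ll x_{j'}$.

\medskip
(1) \emph{Let $x=u^{ij}$ and $y=u^{hj'}$, where $h\in\{2,3\}$. If $|x_4|\le|y_4|$, then $x$ is high at $i'$ and $x_{i'}x_{j'}\le0$.} Indeed, if $x_{j'}=0$, then the non-empty set $\out(x,A)$ is $\{i',4\}$. If $x_{j'}\ne0$, then $j'\in\out(x,[A,y])\subset\{i',j'\}$, and Lemma \ref{sign}(i) applies.

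The same holds with the roles of $S$ and $S'$ interchanged. By (1), there is a $j$ such that each $u^{ij}$ is high at $i'$. Similarly there is an $i$ such that each $u^{ij}$ is high at $j'$. After renumbering, and with $u=u^{25}$, $s=u^{35}$, $r=u^{26}$, we have
\begin{equation}\label{high}
u\text{ is high at $3$ and $6$},\qquad s\text{ is high at }2,\qquad r\text{ is high at }5 .
\end{equation}

\medskip
(2) \emph{Condition \eqref{high} implies that $r$ is high at $3$, that $s$ is high at $6$, and that $u_3u_6>0$.} We may assume that $u_6,s_2,r_5>0$.

The vector $w=v+v'+r+s$ is positive at $1,2,4,5$, and $[u]$ omits $2$. So $\out(w,[u])$ contains $3$ or $6$. By the symmetry between $S$ and $S'$ we may assume that it contains $3$. As $w_3=v_3+r_3$ and $v_3\ll u_3$, we get $u_3\ll r_3$. So $r$ is high at $3$.

Next, $w=v+v'+u+s$ is positive at $1,2,4$. The set $\out(w,[r])$ contains $2$, but neither $3$ nor $5$. So $w_6=v'_6+u_6+s_6<0$. Hence $u_6=O(s_6)$, and $s$ is high at $6$.

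Now $6\in\out(u,[A,r])\subset\{4,6\}$, so $u_4<0$. Suppose that $u_3<0$. Then $w=v-u$ is positive at $1,3,4$, while $3\in\out(w,[s])\subset\{1,3,4\}$. This is impossible, so $u_3>0$.

\medskip
(3) Let $\bar u=u^{36}$. Since $u_3u_6>0$, statement (1) and its counterpart force $|\bar u_4|<|u_4|$ and $|\bar u_1|<|u_1|$. The same statements now show that $\bar u$ is high at $2$ and $5$, and that $\bar u_2\bar u_5\le0$. But then \eqref{high} holds with $2,3$ interchanged and $5,6$ interchanged. So (2) gives $\bar u_2\bar u_5>0$, a contradiction.
\end{proof}

From now on $S=\{1,2\}=\{i,i'\}$ and $W=\{3,4,5,6\}$. The vector $v$ is a pair, so $\out(u,A)=\supp u\cap W$ for every member $u$.

\begin{Lemma}\label{S2prime}
We have $|S'|=2$.
\end{Lemma}

\begin{proof}
Suppose that $W=\{a,b,c,l\}$ with $a,b,c\in S'$.

\medskip
(1) \emph{For each $i\in S$, one of the faces $[A,u^{ij}]$ with $j\in\{a,b,c\}$ omits two of $a,b,c$.} Write $x,y,z$ for $u^{ia},u^{ib},u^{ic}$, where we may assume that $|x_l|\le|y_l|\le|z_l|$. If one of these vectors lies in the face generated by $A$ and another one, we are done. Otherwise
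\[
\out(x,[A,y])=\out(x,[A,z])=\{b,c\},\qquad\out(y,[A,z])=\{a,c\}.
\]
By Lemma \ref{sign}(ii), $\out(y,[A,x])=\out(z,[A,x])=\{a,l\}$. Lemma \ref{sign}(iii) gives $y_a=O(z_a)$, which contradicts $a\in\out(y,[A,z])$.

\medskip
(2) \emph{After permuting $a,b,c$, there is a pair $X$ with support $\{c,l\}$ such that $[A,X]$ omits $a$ and $b$, and $[A',X]$ omits $1$ and $2$.} Let $x^{(i)}$ be the vector found in (1). Then $\out(x^{(i)},A)=S([A,x^{(i)}])\cap W$, and this set consists of $l$ and one more index. Say $|x^{(1)}_l|\le|x^{(2)}_l|$. Then $x^{(1)}\in[A,x^{(2)}]$, so the second index is the same for both vectors. Call it $c$. By Lemma \ref{sign}(iii), $x^{(1)}_c=O(x^{(2)}_c)$. Thus $\out(x^{(1)},[x^{(2)}])\subset\{2\}$, and $x^{(1)}=x^{(2)}$. By \eqref{grid}, this vector is the required pair.

\medskip
(3) Suppose that $S'=W$. Applying (2) again with $a$ in the role of $l$, we get a pair $Y$ whose support contains $a$, and hence is $\{a,b\}$. Moreover $[A,Y]$ omits $c$ and $l$. So $X,Y,v$ is a frame in which the supports of $X$ and $Y$ are protected. The member $v'$ differs from these three pairs, and $[X,v']$ omits $1$. By Lemma \ref{pair}, this contradicts Proposition \ref{small}(b).

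\medskip
(4) Suppose that $S'=\{a,b,c\}$, and let $u=u^{ic}$. Since $v'\ne X$, Lemma \ref{pair} gives $v'_a,v'_b\ne0$. Also $\out(u,A)\subset\{a,b,l\}$ has at least two elements. Hence
\[
\out(v',[A,X])=\out(u,[A,X])=\{a,b\}.
\]
If $v'_a=O(u_a)$, then $v'_b=O(u_b)$ and $\out(v',[A,u])\subset\{c\}$. So $A'\subset[A,u]$, which is impossible because $[A,u]$ omits $c$. Therefore $u_a=O(v'_a)$ and $u_b=O(v'_b)$. It follows that $\out(u^{ic},A')=\{i',l\}$ for $i=1,2$. Choose $i$ with $|u^{ic}_l|\le|u^{i'c}_l|$. Then $\out(u^{ic},[A',u^{i'c}])=\{i'\}$, a contradiction.
\end{proof}

So we may assume that $S'=\{3,4\}=\{j,j'\}$, and $v'$ is a pair as well.

\begin{Lemma}\label{third}
One of the four vectors $u^{ij}$ with $i\in S$ and $j\in S'$ is a pair $Z$ with support $\{5,6\}$, such that $[A,Z]$ omits $3$ and $4$, and $[A',Z]$ omits $1$ and $2$.
\end{Lemma}

\begin{proof}
Put $\Phi_j=[A,u^{1j},u^{2j}]$ and $\Phi_i=[A',u^{i3},u^{i4}]$. The sets $\out(u^{1j},[A,u^{2j}])$ and $\out(u^{2j},[A,u^{1j}])$ are disjoint subsets of $\{j',5,6\}$, so one of them is empty. Hence $\Phi_j$ omits $j$, and similarly $\Phi_i$ omits $i$.

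It therefore suffices to find $u=u^{ij}$ lying in both $\Phi_{i'}$ and $\Phi_{j'}$. As $\out(u,\Phi_{i'})\subset\{i',5,6\}$, we have $u\in\Phi_{i'}$ as soon as this set contains neither $5$ nor $6$. The same holds for $\Phi_{j'}$.

For each $k\in\{5,6\}$, order the four positions $(i,j)$ by the size of $|u^{ij}_k|$, breaking ties arbitrarily. Each of $\Phi_{i'}$ and $\Phi_{j'}$ contains the vectors in two of the three positions other than $(i,j)$. So if $(i,j)$ is in the lower half for $k$, then $k$ belongs to neither $\out(u^{ij},\Phi_{i'})$ nor $\out(u^{ij},\Phi_{j'})$. We are done if some position is in both lower halves. So assume that the two upper halves are complementary.

Let $(i,j)$ be the second highest position for $5$, and put $u=u^{ij}$. This position is in the lower half for $6$. If the highest position for $5$ is $(i',j')$, then $u$ lies in both $\Phi_{i'}$ and $\Phi_{j'}$.

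Otherwise we may assume by symmetry that the highest position is $(i,j')$. Then $u\in\Phi_{j'}$, so $\out(u,A)=\{5,6\}$. The upper half for $6$ is $\{(i',3),(i',4)\}$. By the same argument, the vector $u'$ in the second highest position for $6$ has $\out(u',A)=\{5,6\}$. As $|u_6|\le|u'_6|$, Lemma \ref{sign}(iii) gives $u_5=O(u'_5)$. Since $u'\in\Phi_{i'}$, we get $u\in\Phi_{i'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
By Lemma \ref{third}, $v,v',Z$ is a frame in which $\{1,2\}$ and $\{3,4\}$ are protected. Let $k\in\{5,6\}$. Put $u=u^k$, $u^{1k}$ or $u^{k3}$ according as $k$ lies in $V_0$, $V_2$ or $V_1$.

By \eqref{joins}, one of $[v,u]$ and $[v',u]$ omits $k$. So $u\ne Z$, and Lemma \ref{pair} and Proposition \ref{small}(b) show that $u\in\{v,v'\}$. Then $[v,v']$ is one of the faces $[v,u]$ and $[v',u]$. It omits neither $1$ nor $3$, so it omits $k$ by \eqref{joins}. Hence $v,v',Z$ is a prism.

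Every $g\in G+\{0,d,\dots,\lambda d\}$ is rich in $v$ and $v'$. Moreover $F-g$ is rich in $Z$ and in $u\in\{v,v'\}$. Theorem \ref{obstruction} gives $t\gg1$, which contradicts Theorem \ref{type}.
\end{proof}

\section{When is the type unbounded?}

\begin{Theorem}\label{unbounded}
For every $e\ge8$ and every odd $t\ge5$ there is an almost symmetric numerical semigroup of embedding dimension $e$ and type $t$.
\end{Theorem}

We recognize almost symmetry by the following criterion.

\begin{Lemma}\label{criterion}
Let $H$ be a numerical semigroup, $F\notin H$ an integer, and $E$ a set of positive integers with $F-E=E$ and $E+(H\setminus\{0\})\subset H$. Suppose that $z\in H$ or $F-z\in H$ for every integer $z\notin E$. Then $H$ is almost symmetric with Frobenius number $F$, and $\PF(H)=E\cup\{F\}$.
\end{Lemma}

\begin{proof}
If $z>F$, then $z\notin E$ and $F-z\notin H$, so $z\in H$. Thus $F$ is the Frobenius number. An element $z\in E\cap H$ would give $F=(F-z)+z\in H$, so $E\subset\PF(H)$. If $f\in\PF(H)\setminus E$, then $F-f\in H$, which forces $f=F$. Now Nari's criterion applies.
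\end{proof}

Fix $r\ge2$ and let $T=\langle m_1,m_2,m_3,m_4\rangle$, where
\[
m_1=4r^2+2,\quad m_2=m_1+2r-1,\quad m_3=m_1+2r+1,\quad m_4=m_1+4r .
\]
This is the semigroup $H(2r+1,r+2;1)$ in the last theorem of \cite[Section 7]{HW}. By that theorem, $T$ is almost symmetric and $\PF(T)=\{f,f',f+f'\}$, where $f=8r^3+2r-2$ and $f'=4r^3-1$ have the RF-matrices
\[
\begin{pmatrix}-1&2r&0&0\\1&-1&2r-1&0\\0&2r-1&-1&1\\0&0&2r&-1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-1&0&1&r-1\\0&-1&0&r\\r+1&0&-1&0\\r&1&0&-1\end{pmatrix}.
\]
This means that each row $(\alpha_1,\dots,\alpha_4)$ satisfies $\sum\alpha_im_i=f$, respectively $f'$. In particular, every $f+m_i$ and every $f'+m_i$ is a sum of at least $r$ generators of $T$. We put
\[
F_T=f+f',\qquad D=rm_4+1,\qquad L=(r-1)(m_1+m_4).
\]
Then $D=4r^3+4r^2+2r+1$ and $L=8r^3-4r^2-4$, so that $F_T=L+D$.

\begin{Proposition}\label{eight}
The semigroup $H=\langle rm_1,\dots,rm_4,\ rm_1+D,\dots,rm_4+D\rangle$ is almost symmetric of embedding dimension $8$ and type $2r+1$. Its Frobenius number is $F=rF_T+(r-1)D$, and $\PF(H)=E\cup\{F\}$, where
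\[
E=\{rs+jD: s\in\{f,f'\},\ 0\le j\le r-1\}.
\]
\end{Proposition}

\begin{proof}
Let $T_j$ be the set of sums of at least $j$ generators of $T$. Then
\[
H=\{rs+jD: j\ge0,\ s\in T_j\}.
\]
As $D\equiv1\pmod r$, this is a numerical semigroup, and every integer has a unique expression $z=rs+jD$ with $s\in\ZZ$ and $0\le j\le r-1$. For such $z$ we have $F-z=r(F_T-s)+(r-1-j)D$. We check the hypotheses of Lemma \ref{criterion}.

Clearly $F-E=E$ and $|E|=2r$. Since $f+m_i$ and $f'+m_i$ lie in $T_r$, the sum of an element of $E$ and a generator of $H$ lies in $H$.

Suppose that $F=rs+jD$ with $j\ge0$ and $s\in T_j$. Then $j=r-1+ir$ and $s=F_T-iD$ for some $i\ge0$. As $F_T\notin T$, we have $i\ge1$. Hence
\[
s\le L=(2r-2)m_1+4r(r-1)<(2r-1)m_1\le jm_1,
\]
which contradicts $s\in T_j$. So $F\notin H$.

Let $z=rs+jD\notin E$ with $0\le j\le r-1$. As $T$ is almost symmetric, $s\in T$ or $F_T-s\in T$. Replacing $z$ by $F-z$ if necessary, we may assume that $s\in T$. If $z\notin H$, then $s$ is a sum of $l<j$ generators of $T$. Since $m_1+m_4-m_i=m_{5-i}$, the integer $L-s$ is a sum of $2r-2-l\ge2r-1-j$ generators. Therefore
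\[
F-z=r(L-s)+(2r-1-j)D\in H .
\]

It remains to see that the eight generators are minimal. A sum of two or more of them is at least $2rm_1>rm_4$. If such a sum is not divisible by $r$, then it is at least $2rm_1+D>rm_4+D$. So it is not one of the generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Put $k=e-8$ and $r=k+(t-1)/2$, and let $H$, $F$, $E$ be as in Proposition \ref{eight}. Let $U$ consist of the $k$ largest elements of $E$. They exceed $F/2$. So every sum of two non-zero elements of $H'=H\cup U$ lies in $H$. Hence $H'$ is a numerical semigroup, and the elements of $U$ are among its minimal generators.

Since $2L\ge D$, we have $F\ge2F_T+D\ge4D$. So the eight generators of $H$, which are less than $2D$, are smaller than all elements of $U$ and remain minimal. Thus $H'$ has embedding dimension $e$.

Let $E'=E\setminus(U\cup(F-U))$. For $z\in E'$ and $y\in U$ we have $z>F-y$, and so $z+y\in H$. Lemma \ref{criterion} now applies to $H'$, $F$ and $E'$. It shows that $H'$ is almost symmetric of type $2(r-k)+1=t$.
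\end{proof}

\begin{Example}
For $r=2$ we have $T=\langle18,21,23,26\rangle$, $\PF(T)=\{31,66,97\}$ and $D=53$. Then $H=\langle36,42,46,52,89,95,99,105\rangle$ and $\PF(H)=\{62,115,132,185,247\}$.
\end{Example}

Our methods do not reach embedding dimension $7$. Even when six of the seven generators form a prism, the set $B$ in Proposition \ref{count} must account for the multiples of the seventh, and the estimate becomes too weak.

\begin{Question}
Are $t(H)$ and $\mu(I_H)$ bounded for almost symmetric numerical semigroups of embedding dimension $7$?
\end{Question}

\end{document}
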